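\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\par\noindent$\vdash$\ \ \ }
\newcommand{\qed}{{\nopagebreak\hfill$\dashv$\par\bigskip}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\fr}{\mathop{\rm fr}}

\title{A short proof of the symbolic representation of Anosov-Katok systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foreman and Weiss proved that, up to measure isomorphism, the untwisted Anosov-Katok diffeomorphisms of the torus, annulus and disk are the strongly uniform circular systems. We give a short, self-contained proof. The isomorphism is written down pointwise on the surface, and one congruence shows that it is well defined. The proof uses no periodic processes, no intermediate abstract transformation, and no form of Moser's theorem.
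\end{abstract}

\tableofcontents

\section{Introduction}

Two problems about measure preserving transformations go back to von Neumann's paper \cite{vN} of 1932. One is to classify them up to isomorphism. The other is the realization problem:
\begin{center}
Which ergodic transformations are isomorphic to volume preserving\\ diffeomorphisms of compact manifolds?
\end{center}
By a theorem of Kushnirenko the entropy must be finite, and a recent preprint \cite{OAI} announces that even zero entropy is not sufficient. On the positive side, many examples come from the method of conjugacy of Anosov and Katok \cite{AK,Ka}.

The two problems meet in the work of Foreman and Weiss. With Rudolph \cite{FRW} they showed that isomorphism of ergodic transformations is not a Borel relation. In \cite{FW2} they proved the same for area preserving diffeomorphisms of the torus, by working with a class of subshifts, the \emph{circular systems}, and transferring the result to the surface. The transfer is the main theorem of \cite{FW1}.

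\begin{theorem}[Foreman-Weiss]\label{main}
Let $M$ be the torus, the annulus or the disk. Fix parameters $\langle k_n,l_n,s_n\rangle$ such that $s_n\to\infty$, $s_n$ divides $k_n$ and $s_{n+1}$, and $l_n$ grows fast enough. For an ergodic transformation $T$, these two conditions are equivalent:
\begin{enumerate}
\item some untwisted Anosov-Katok diffeomorphism of $M$ with these parameters is isomorphic to $T$;
\item some strongly uniform circular system with these parameters is isomorphic to $T$.
\end{enumerate}
\end{theorem}

This is Theorem 2 of \cite{FW1}, with the hypotheses of the two results (Theorems 58 and 60) that it summarizes there. The terms are defined in Sections \ref{circular} and \ref{method}. Remarks \ref{readability} and \ref{needed} explain two points of formulation.

\lead{What is new here?} The original proof builds an abstract transformation as a limit of periodic processes. It shows that the smooth limit is isomorphic to this transformation, computes names by tracing orbits through the towers case by case, and then proves that the resulting partition generates. The real-analytic version \cite{BK} and the twisted version \cite{Ku} follow the same plan.

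We go directly from the surface to the subshift. At stage $n$ a point has an \emph{address}, namely a tower and a height in that tower. An address can equally be read as a word and a position in that word. One congruence (Lemma \ref{key}) shows that the towers and the words are nested in the same way. So the addresses of a typical point spell out a bi-infinite sequence, and they can be recovered from it by looking for long runs of the letter $b$. This gives the isomorphism in both directions of Theorem \ref{main}. For the smooth realization we use diffeomorphisms that are \emph{equal} to the combinatorial maps off small sets. They come from one explicit flow, and no further approximation argument is needed.

\lead{Sources.} The theorem, the circular operator and the requirements on the conjugacies are due to Foreman and Weiss, and the method of conjugacy to Anosov and Katok. Lemma \ref{key} is a closed form of the analysis of transects in \cite[\S7.3]{FW1}. We also take from \cite{FW1} the ideas of locating words by their spacers, of identifying the measure by frequencies, of applying the Borel-Cantelli lemma to the spacers, and of choosing $l_n$ uniformly over finitely many cases, as well as the count in Lemma \ref{count} and the reduction to adjacent swaps. Lemma \ref{smooth} is of a known type, and its devices come from the study of incompressible flows: see \cite{BG,BZ,Zi} for swapping squares by half-turns and \cite{EZ} for turning a square by a flow. Everything we use from these sources is proved below.

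\section{Preliminaries}\label{prelim}

\subsection{Measures and surfaces}

All measures are Borel probability measures, and null sets are ignored. We use the Borel-Cantelli lemma, Birkhoff's ergodic theorem, and the Lusin-Souslin theorem that a Borel injection between standard Borel spaces has Borel image and Borel inverse \cite[\S15.A]{Ke}.

Up to a null set we identify $M$ with $(\mathbb R/\Z)\times[0,1)$, and normalized area with Lebesgue measure $\lambda$. For the disk the identification is $(x,y)\mapsto\sqrt y\,e^{2\pi ix}$. The rotations $R_\theta(x,y)=(x+\theta,y)$ form a smooth action on $M$. The area preserving $C^\infty$-diffeomorphisms of $M$ form a completely metrizable topological group, and we fix a complete metric $d$ on it.

Measure preserving maps $T_n$ converge \emph{weakly} to $T$ if $\lambda(T_n^{-1}A\,\Delta\,T^{-1}A)\to0$ for every measurable $A$. Uniform convergence implies weak convergence, because continuous functions are dense in $L^1$.

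\subsection{Parameters and tables}

Throughout, $k_n,l_n,s_n$ are positive integers with
\[
l_n\ge2,\qquad \sum 1/l_n<\infty,\qquad s_n\to\infty,\qquad s_n\mid k_n,\qquad s_n\mid s_{n+1}.
\]
Put $p_0=0$, $q_0=1$ and
\[
p_{n+1}=p_nq_nk_nl_n+1,\qquad q_{n+1}=k_nl_nq_n^2,\qquad \alpha_n=p_n/q_n .
\]
Then $p_n$ and $q_n$ are coprime, and $\alpha_{n+1}=\alpha_n+1/q_{n+1}$. When $n$ is fixed we write $k,l,p,q$ for $k_n,l_n,p_n,q_n$, and we let $j_i$ be the integer in $[0,q)$ with $j_ip\equiv i\pmod q$. All indices, including positions in words, start at $0$.

Both kinds of system will be specified by the same data.

\begin{definition}
A \emph{table} at stage $n$ is an array of numbers $P_n(a,j)\in\{0,\dots,s_n-1\}$, with rows $a<s_{n+1}$ and columns $j<k_n$, such that
\begin{enumerate}
\item[(U)] every row contains every value exactly $k_n/s_n$ times, and
\item[(D)] the rows are distinct.
\end{enumerate}
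\end{definition}

\section{Circular Symbolic Systems}\label{circular}

Let $\Sigma=\{w^0_0,\dots,w^0_{s_0-1}\}$ be an alphabet of $s_0$ letters, and let $b,e$ be two more letters. The \emph{circular operator} at stage $n$ acts on words of length $q$ by
\[
\mathcal C(w_0,\dots,w_{k-1})=\prod_{i=0}^{q-1}\prod_{j=0}^{k-1}b^{\,q-j_i}\,w_j^{\,l-1}\,e^{\,j_i}.
\]
We call the factor indexed by $(i,j)$ a \emph{block}. It has length $lq$. The part $w_j^{l-1}$ is its \emph{interior}, and the other $q$ positions are its \emph{boundary}.

Given a sequence of tables, define the \emph{$n$-words} $w^n_a$, for $a<s_n$, by
\[
w^{n+1}_a=\mathcal C\bigl(w^n_{P_n(a,0)},\dots,w^n_{P_n(a,k-1)}\bigr).
\]
The $n$-words have length $q_n$, and by (D) and induction they are distinct. Let $\K$ be the set of $y\in(\Sigma\cup\{b,e\})^\Z$ all of whose finite subwords occur in $n$-words for some $n$. The shift is $sh(y)(i)=y(i+1)$.

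A \emph{strongly uniform circular system} is such a $\K$ with its non-atomic invariant measure. This measure is unique by Lemma \ref{unique}, and Section \ref{representation} will produce it. In the language of \cite{FW1}, the rows of the tables are the \emph{prewords} and (U) is strong uniformity.

Put $\beta_0=0$ and $\beta_{n+1}=\beta_n+q_n$.

\begin{lemma}\label{runs}
Every $n$-word begins with $b^{\beta_n}$ and contains neither $b^{\beta_n+1}$ nor $be$. It does not begin with $e$ or end with $b$.
\end{lemma}

\pf This is clear for $n=0$. Assume it for $n$. Then a block begins with $b$, does not end with $b$, and does not contain $be$. A maximal run of $b$'s in an $(n+1)$-word either lies in a copy of an $n$-word or is the initial run of a block $(i,j)$. In the second case its length is $q-j_i+\beta_n\le\beta_{n+1}$, with equality exactly when $i=0$.\qed

\begin{lemma}\label{reading}
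Suppose that an $(n+1)$-word occurs in $y\in\K$, and that coordinate $0$ falls in the interior $w^{l-1}$ of one of its blocks, at position $t$ of a copy of $w$. Then $y$ and $n$ determine $w$ and $t$.
\end{lemma}

\pf Let the interior start at coordinate $c\le0$. An occurrence of $b^{\beta_n+1}$ starts at $c-1$. None starts inside a copy of $w$, since $w$ does not contain this word and does not end with $b$. So $c-1$ is the largest negative coordinate at which $b^{\beta_n+1}$ starts. Now $w$ is the restriction of $y$ to $[c,c+q)$, and $t\equiv-c\pmod q$.\qed

\begin{lemma}\label{unique}
There is at most one non-atomic invariant measure on $\K$, and such a measure is ergodic.
\end{lemma}

\pf Fix a word $u$. Let $\fr(w)$ be the number of occurrences of $u$ in $w$ divided by the length of $w$, and let $m_n$ be the mean of $\fr$ over the $n$-words. In an $(n+1)$-word $w$, the interiors of the blocks consist of copies of the $n$-words, each used equally often by (U). The occurrences of $u$ inside these copies contribute $(1-1/l_n)m_n$ to $\fr(w)$. Any other occurrence starts in a boundary or in the last $|u|$ positions of a copy. Hence
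\begin{equation}\label{freq}
|\fr(w)-m_n|\le 1/l_n+|u|/q_n\qquad\text{for every $(n+1)$-word $w$.}
\end{equation}

Let $\nu$ be non-atomic and invariant. Since $be$ never occurs, only countably many points of $\K$ use just the letters $b$ and $e$. So for $\nu$-almost every $y$ there is an $i$ with $y(i)\in\Sigma$. Boundaries contain no letter of $\Sigma$, so a letter of $\Sigma$ in an $N$-word lies in a copy of an $n$-word for every $n\le N$. Thus for every $n$, $y$ carries an $n$-word on some interval containing $i$.

Let $f$ be the conditional probability of the cylinder $[u]$ given the invariant sets. By the ergodic theorem, applied forwards and backwards, the values of $\fr$ on these $n$-words tend to $f(y)$ for almost every $y$. By (\ref{freq}), $f=\lim m_n$ almost everywhere. So $\nu([u])=\lim m_n$, which does not depend on $\nu$. Since $f$ is constant for every $u$, the measure $\nu$ is ergodic.\qed

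\begin{remark}\label{readability}\rm
In \cite{FW1} the prewords are also assumed to be uniquely readable. We never use this. It does not follow from the requirements placed there on the conjugacies, which allow one row to be a cyclic shift of another. Our proof matches systems that have the \emph{same} tables. So Theorem \ref{main} holds both without this assumption and with it imposed on the tables in (1) and (2).
\end{remark}

\section{The Anosov-Katok method of conjugacy}\label{method}

\subsection{Towers and permutations}

The \emph{levels} at stage $n$ are the rectangles
\[
A_n(t,a)=R_{\alpha_n}^{\,t}\Bigl(\Bigl[0,\frac1{q_n}\Bigr)\times\Bigl[\frac a{s_n},\frac{a+1}{s_n}\Bigr)\Bigr),\qquad t<q_n,\quad a<s_n .
\]
Since $p_n$ and $q_n$ are coprime, they are the atoms of the $q_n\times s_n$ grid, which we call $\xi_n$. The \emph{cells} at stage $n$ are the rectangles
\[
C_n(j,a)=\Bigl[\frac j{kq},\frac{j+1}{kq}\Bigr)\times\Bigl[\frac a{s_{n+1}},\frac{a+1}{s_{n+1}}\Bigr),\qquad j<kq,\quad a<s_{n+1}.
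\]
They refine $\xi_n$ and are refined by $\xi_{n+1}$.

Let $h_{n+1}$ permute these cells by translations and commute with $R_{\alpha_n}$, or equivalently with $R_{1/q}$. It is \emph{untwisted} if it preserves the first column $[0,1/q)\times[0,1)$. In that case it determines an array $P_n$ by
\begin{equation}\label{table}
h_{n+1}C_n(j,a)\subseteq A_n\bigl(0,P_n(a,j)\bigr),\qquad j<k .
\end{equation}
We call $h_{n+1}$ \emph{admissible} if it is untwisted and $P_n$ is a table. The conditions $s_n\to\infty$, (U) and (D) are Requirements 1, 2 and 3 of \cite[\S6.1]{FW1}.

\begin{lemma}\label{count}
Every table comes from an admissible permutation.
\end{lemma}

\pf By (U), each value $c$ occurs $s_{n+1}k/s_n$ times in the table. This is also the number of cells in $A_n(0,c)$. So some permutation of the cells of the first column satisfies (\ref{table}). Repeat it in the other columns.\qed

Now let $\langle h_n:n\ge1\rangle$ be admissible, and let $\langle g_n:n\ge 1\rangle$ be invertible measure preserving maps of $M$. Put
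\[
H_n=g_1\circ\dots\circ g_n,\qquad T_n=H_nR_{\alpha_n}H_n^{-1}.
\]
The \emph{$n$-address} of a point $x$ is the pair $(t_n(x),a_n(x))$ with
\[
H_n^{-1}x\in A_n\bigl(t_n(x),a_n(x)\bigr).
\]
Thus $T_n$ adds $1$ to $t_n$ modulo $q_n$ and leaves $a_n$ unchanged. Let $E_{n+1}$ be the set of $z$ for which $g_{n+1}z$ and $h_{n+1}z$ lie in different cells of stage $n$.

\begin{definition}\label{AKdef}
The maps $g_n$ \emph{follow} the $h_n$ if
\begin{enumerate}
\item[(a)] $\sum\lambda(E_n)<\infty$, and
\item[(b)] on a set of full measure, two points with the same $n$-address for all large $n$ are equal.
\end{enumerate}
A weak limit $T$ of the $T_n$ is then an (untwisted) \emph{Anosov-Katok system}. It is an \emph{Anosov-Katok diffeomorphism} if each $g_{n+1}$ is a $C^\infty$-diffeomorphism commuting with $R_{\alpha_n}$, and $T_n\to T$ in the $C^\infty$-topology.
\end{definition}

Condition (b) is the usual requirement that the partitions $H_n\xi_n$ generate in the limit.\footnote{It holds whenever every measurable set is a limit in measure of unions of atoms of $H_n\xi_n$, with $n\to\infty$ along a subsequence. To see this, take a countable family of sets separating points, and for each of them pass to a subsequence converging almost everywhere. This is the form in which generation is used in \cite[\S6.3]{FW1}.} The definition includes the abstract systems of \cite[\S6.1]{FW1}, for which $E_n=\emptyset$ and $H_n\xi_n=\xi_n$. For the diffeomorphisms that we build, both conditions come from the next lemma.

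\begin{lemma}\label{exact}
If $\sum\lambda\{g_n\ne h_n\}<\infty$, then the $g_n$ follow the $h_n$.
\end{lemma}

\pf Condition (a) is clear. By the Borel-Cantelli lemma, almost every $x$ satisfies $H_{n-1}^{-1}x=g_nH_n^{-1}x=h_nH_n^{-1}x$ for all large $n$. Suppose that two points $x,x'$ satisfy this, and have the same $n$-address, for all $n>N$. We have
\[
H_N^{-1}x=h_{N+1}\cdots h_n(H_n^{-1}x),
\]
and likewise for $x'$. Each of $h_{N+1},\dots,h_n$ permutes the atoms of $\xi_n$. So $H_N^{-1}x$ and $H_N^{-1}x'$ lie in the same atom of $\xi_n$ for all $n>N$. Since $q_n,s_n\to\infty$, it follows that $x=x'$.\qed

\subsection{Smoothing a permutation}

\begin{lemma}\label{smooth}
Let a rectangle $Q$ be divided into a grid of congruent cells, let $h$ permute the cells by translations, and let $\epsilon>0$. Then there is an area preserving $C^\infty$-diffeomorphism $g$ of $Q$, equal to the identity near $\partial Q$, with $\lambda\{g\ne h\}<\epsilon$.
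\end{lemma}

\pf Call a measure preserving map of $Q$ \emph{smoothable} if it has such a $g$ for every $\epsilon$. A composition of smoothable maps is smoothable, because
\[
\{gg'\ne hh'\}\subseteq\{g'\ne h'\}\cup(h')^{-1}\{g\ne h\}.
\]
The \emph{half-turn} of a subrectangle rotates it by $\pi$ about its center and fixes all other points. If $A$ and $B$ are adjacent cells, the half-turn of $A\cup B$ followed by the half-turns of $A$ and $B$ exchanges them by translations. Such exchanges generate all permutations of the cells. So, after an affine change of coordinates, it suffices to smooth the map $z\mapsto-z$ of the square $[-1,1]^2$.

Let $F(x,y)=(1-x^2)(1-y^2)$, and let $\Phi^t$ be the flow of $X=(F_y,-F_x)$. Along each ray from the origin to the boundary, $F$ decreases from $1$ to $0$, with nonzero derivative in between. Hence for $0<c<1$ the curve $\{F=c\}$ is a single periodic orbit, transverse to the rays. Its period $\tau(c)$ is smooth in $c$ by the implicit function theorem. Since $X$ is odd, $z\mapsto-z$ commutes with the flow. It acts on each of these orbits as an involution without fixed points, so it equals $\Phi^{\tau(c)/2}$ there.

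Choose a smooth function $\chi$ on $[0,1]$ that vanishes near $0$ and $1$ and equals $1$ on $[\delta,1-\delta]$. The vector field $\frac12\chi(F)\tau(F)X$ is smooth and vanishes near the boundary. It is divergence free, because $X$ is divergence free and $F$ is constant along $X$. Its time-one map $g$ satisfies $g(z)=-z$ wherever $\delta\le F(z)\le1-\delta$. The area of the remaining set tends to $0$ with $\delta$.\qed

\subsection{Smooth limits}

\begin{prop}\label{realize}
There are bounds $l_n^*=l_n^*(k_0,\dots,k_n,l_0,\dots,l_{n-1})\ge2^{n+1}$ with the following property. If $l_n\ge l_n^*$ for all $n$, then every sequence of tables belongs to an Anosov-Katok diffeomorphism of $M$, and one can arrange that $\lambda\{g_n\ne h_n\}<2^{-n}$.
\end{prop}

As in \cite[\S6.3]{FW1}, the words \emph{fast enough} mean that $l_n\ge l_n^*$ for all $n$.

\medskip
\pf For each $n$ and each admissible $h_{n+1}$, we fix a map $g_{n+1}$ once and for all. Apply Lemma \ref{smooth} to the first column with $\epsilon=2^{-n-1}/q_n$, and repeat the resulting map in the other columns. It is the identity near the edges of the columns, including $y=0$ and $y=1$. So we obtain a diffeomorphism $g_{n+1}$ of $M$ that commutes with $R_{\alpha_n}$ and has $\lambda\{g_{n+1}\ne h_{n+1}\}<2^{-n-1}$. This choice does not involve $l_n$.

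The path $\theta\mapsto H_{n+1}R_\theta H_{n+1}^{-1}$ is continuous for $d$. At $\theta=\alpha_n$ it equals $T_n$, because $g_{n+1}$ commutes with $R_{\alpha_n}$. At $\theta=\alpha_n+1/(k_nl_nq_n^2)$ it equals $T_{n+1}$. Hence $d(T_n,T_{n+1})<2^{-n}$ for all sufficiently large $l_n$. Given $k_0,\dots,k_n$ and $l_0,\dots,l_{n-1}$, there are only finitely many possibilities for $s_0,\dots,s_{n+1}$ and $h_1,\dots,h_{n+1}$, since $s_m\le k_m$ for $m\le n$ and $s_{n+1}\le s_n^{k_n}$. So one bound $l_n^*\ge2^{n+1}$ serves for all of them.

Given the tables, take the $h_n$ from Lemma \ref{count}. If $l_n\ge l_n^*$ for all $n$, then $\langle T_n\rangle$ is Cauchy and so converges in the $C^\infty$-topology. The $g_n$ follow the $h_n$ by Lemma \ref{exact}.\qed

\section{The symbolic representation}\label{representation}

\subsection{Towers and words are nested in the same way}

\begin{lemma}\label{key}
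Let $h_{n+1}$ be admissible with table $P_n$. Let $a<s_{n+1}$, and let $t<q_{n+1}$ be a position in the interior of a block. Then there are $t'<q_n$ and $a'<s_n$ such that
\begin{enumerate}
\item in $w^{n+1}_a$ this interior consists of copies of $w^n_{a'}$, and $t$ falls at position $t'$ of one of them;
\item $h_{n+1}A_{n+1}(t,a)\subseteq A_n(t',a')$.
\end{enumerate}
\end{lemma}

\pf Say that $t$ is position $r$ of block $(i,j)$, so that
\[
t=(ik+j)lq+r,\qquad 0\le r<lq .
\]
Let $t'$ be the residue of $r+j_i$ modulo $q$, and let $a'=P_n(a,j)$. The interior of the block starts at $r=q-j_i$, which gives (1).

Since $\alpha_{n+1}=p/q+1/(klq^2)$ and $j_ip\equiv i\pmod q$,
\begin{equation}\label{congruence}
t\alpha_{n+1}\;\equiv\;\frac{rp}{q}+\frac iq+\frac j{kq}+\frac r{q_{n+1}}
\;\equiv\; t'\alpha_n+\frac j{kq}+\frac r{q_{n+1}}\pmod 1 .
\end{equation}
Also $(r+1)/q_{n+1}\le1/(kq)$. Therefore $A_{n+1}(t,a)\subseteq R_{\alpha_n}^{t'}C_n(j,a)$. Now apply $h_{n+1}$, which commutes with $R_{\alpha_n}$, and use (\ref{table}) to get (2).\qed

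\subsection{The isomorphism}

The next theorem needs no growth condition beyond $\sum1/l_n<\infty$.

\begin{theorem}\label{coding}
Let $T$ be an Anosov-Katok system, and let $\K$ be built from the same tables. Then $\K$ carries a unique non-atomic invariant measure $\nu$, this measure is ergodic, and $(M,\lambda,T)$ is isomorphic to $(\K,\nu,sh)$.
\end{theorem}

\pf {\bf The map.} Call $x$ \emph{good at $n$} if $t_{n+1}(x)$ lies in the interior of a block and $H_{n+1}^{-1}x\notin E_{n+1}$. Since $t_{n+1}$ is uniformly distributed, this fails on a set of measure at most $1/l_n+\lambda(E_{n+1})$. By (a) and the Borel-Cantelli lemma, the set $G$ of points that are good at all large $n$ has full measure.

Suppose that $x$ is good at $n$, and put $z=H_{n+1}^{-1}x$. Then $H_n^{-1}x=g_{n+1}z$ lies in the same cell as $h_{n+1}z$, and hence in the same level. So when Lemma \ref{key} is applied to the $(n+1)$-address of $x$, the pair $(t',a')$ is the $n$-address of $x$.

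For each $n$, write the word $w^n_{a_n(x)}$ on the interval
\[
J_n=[-t_n(x),\,q_n-t_n(x))\subseteq\Z .
\]
By Lemma \ref{key}(1), if $x$ is good at $n$ then the word on $J_{n+1}$ extends the word on $J_n$. For $n\ge1$ it does so strictly on both sides: an $(n+1)$-word begins and ends with boundary positions, since $q\ge2$ gives $j_{q-1}\ne0$. Thus for $x\in G$ these words, for large $n$, fit together to form a point $\phi(x)\in\K$.

\lead{It intertwines $T$ and the shift.} Let $\phi_n(x)$ be the periodic extension of the word on $J_n$. Then $\phi_n\circ T_n=sh\circ\phi_n$, and $\phi_n\to\phi$ pointwise on $G$. In particular $\phi$ is Borel. For a cylinder set $U$,
\[
\lambda\bigl(T_n^{-1}\phi_n^{-1}U\,\Delta\,T^{-1}\phi^{-1}U\bigr)\le
\lambda\bigl(\phi_n^{-1}U\,\Delta\,\phi^{-1}U\bigr)+
\lambda\bigl(T_n^{-1}\phi^{-1}U\,\Delta\,T^{-1}\phi^{-1}U\bigr),
\]
and the right side tends to $0$. On the other hand, $T_n^{-1}\phi_n^{-1}U=\phi_n^{-1}sh^{-1}U$ tends in measure to $\phi^{-1}sh^{-1}U$. Hence $\phi\circ T=sh\circ\phi$ almost everywhere.

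\lead{It is one-to-one.} Let $x\in G$. For all large $n$, Lemma \ref{reading} applies to $\phi(x)$ and recovers $w^n_{a_n(x)}$ and $t_n(x)$. Since the $n$-words are distinct, it recovers the $n$-address of $x$. So two points of $G$ with the same image have the same $n$-address for all large $n$. By (b), $\phi$ is one-to-one on a set of full measure.

\medskip
It follows that $\nu=\phi_*\lambda$ is a non-atomic invariant measure on $\K$, and by the Lusin-Souslin theorem $\phi$ is an isomorphism. Lemma \ref{unique} shows that $\nu$ is the only such measure and that it is ergodic.\qed

\subsection{Proof of the main theorem}

\pf (Theorem \ref{main}) By Theorem \ref{coding}, an Anosov-Katok diffeomorphism is isomorphic to the strongly uniform circular system with the same tables. So (1) implies (2).

Conversely, take a strongly uniform circular system with $l_n\ge l_n^*$ for all $n$. Proposition \ref{realize} gives an Anosov-Katok diffeomorphism of $M$ with the same tables. By Theorem \ref{coding} the two are isomorphic. So (2) implies (1).\qed

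The first implication allows all the diffeomorphisms of Definition \ref{AKdef}, while the second produces ones with $\lambda\{g_n\ne h_n\}<2^{-n}$. The theorem therefore holds for every class of diffeomorphisms between these two.

\subsection{A remark on generation}

\begin{remark}\label{needed}\rm
Condition (b) cannot be left out of Definition \ref{AKdef}: approximating $h_n$ only at the scale of its cells does not even give ergodicity. This is why Lemma \ref{smooth} asks for equality off a small set.

Here is an example. Let $Y_n$ be the union of the lower halves of the horizontal strips of height $1/s_{n+1}$. It is preserved by $h_{n+1}$ and by all rotations. Both $Y_n$ and $Y_{n+1}$ fill half of each of these strips. So there is a map $v_{n+1}$ that permutes the substrips of height $1/(2s_{n+2})$ within each strip by translations and takes $Y_{n+1}$ to $Y_n$. Obtain $g_{n+1}$ as in Proposition \ref{realize}, but by smoothing $h_{n+1}v_{n+1}$, and choose $l_n\ge l_n^*$ large enough that the $T_n$ converge to a diffeomorphism $T$.

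Condition (a) holds, because $v_{n+1}$ preserves each cell. But
\[
\lambda(H_{n+1}Y_{n+1}\,\Delta\,H_nY_n)=\lambda(g_{n+1}Y_{n+1}\,\Delta\,Y_n)\le2^{-n},
\]
and $H_nY_n$ is $T_n$-invariant. These sets therefore converge in measure to a $T$-invariant set of measure $1/2$.
\end{remark}

\end{document}
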